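\documentclass[11pt]{scrartcl}

\usepackage[hidelinks]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\mathbf{w}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sf}{S_{\mathrm{fPO}}}

\allowdisplaybreaks

\begin{document}

\title{Picking Sequences and Optimal Subsidies in Weighted Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much money must be added to a set of indivisible items so that agents with different entitlements can share them without envy.
Utilities are additive, and each item is worth at most one dollar in absolute value.
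The known bound that is independent of the number of items requires integer weights and grows with their magnitude.
We show that for arbitrary positive weights $w_1\le\dots\le w_n$, a total subsidy of $n-1+\sum_{i<j}w_j/w_i$ suffices, for goods, chores, and mixtures of the two, and that the allocation can be chosen to be fractionally Pareto optimal.
This amount is exactly optimal for almost every weight vector, already for identical items.
If fractional Pareto optimality is required, it is exactly optimal for every weight vector, including equal weights.
The proof uses prices and a fixed-point argument; a staggered version of Jefferson's picking sequence achieves the same bound for goods when utilities differ only in scale.
\end{abstract}

\section{Introduction}

A university is handing out laboratory equipment to departments of different sizes.
No department should feel that another one has been treated better per member, but the equipment cannot be split, so the university sets aside some cash to make up the differences.
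How large does this fund have to be?

When all agents have the same entitlement, the answer is known.
Suppose that there are $n$ agents with additive utilities and that no good is worth more than one dollar to anyone.
\citet{HalpernSh19} conjectured, and \citet{BrustleDiNa20} proved, that the goods can be allocated so that a total \emph{subsidy} of $n-1$ dollars removes all envy, however many goods there are.
A single good that everyone wants shows that this is optimal.

With different entitlements, or \emph{weights}, the corresponding goal is \emph{weighted envy-freeness (WEF)}: each agent should find her own items and money, divided by her weight, at least as valuable as those of any other agent, divided by that agent's weight.
Subsidies for WEF were introduced by \citet{AzizHuKi25} and \citet{KleinGoSe25}, whose results are combined in \citet{KleinAzGo25}.
The weighted problem has an obstacle that the unweighted one lacks.
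For some allocations, no amount of money removes envy.
With equal weights, such an allocation can be repaired by permuting its bundles, but with unequal weights this is not always possible.

As a result, there is a wide gap between the known bounds.
Let $W$ be the total weight and $w_{\min}$ the smallest weight.
\citet{KleinAzGo25} showed that a subsidy of $W/w_{\min}-1$ may be necessary, and that $(W-w_{\min})/\gcd(\w)$ suffices if the weights are integers.
For two departments with $1000$ and $1001$ members, the first bound is about one dollar and the second is $1001$ dollars.
For weights with an irrational ratio, we are not aware of any earlier upper bound for general additive utilities that is independent of the number of items.

Identical items are much better understood, since dividing them is a problem of \emph{apportionment} \citep{BalinskiYo01}.
A central idea of \citet{ChakrabortyScSu21} is that identical items can be the hardest case in weighted fair division.
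They showed that a picking sequence meets various relaxations of envy-freeness and proportionality for all additive utilities exactly when it does so for items of value $0$ or $1$.
These guarantees therefore follow from the counting inequalities that divisor methods of apportionment maintain in every prefix.
Their work does not involve money.
Are identical items also the hardest case for subsidies?

\subsection{Our Results}

For a weight vector $\w=(w_1,\dots,w_n)$, define
\begin{equation}
\label{eq:B}
B(\w) := n-1+\sum_{i<j}\max\left\{\frac{w_i}{w_j},\frac{w_j}{w_i}\right\}.
\end{equation}
We prove that a total subsidy of $B(\w)$ always suffices for WEF, and that no smaller amount does for almost every $\w$.
In the example above, $B(\w)=2.001$.

We begin in Section~\ref{sec:pickseq} with agents whose utilities differ only in scale.
Following the approach of \citet{ChakrabortyScSu21}, we characterize the picking sequences whose output can be made WEF by a condition on their prefixes.
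We then show that the condition is met, with a subsidy of at most $B(\w)$, by a version of Jefferson's method in which the agents have staggered starting points.
For identical goods, the bound $B(\w)$ follows from \citet{KleinAzGo25}, who also showed that their bound for this case cannot be improved in general.
The inequalities in this section have counterparts for other utilities.

Section~\ref{sec:general} contains our main result: \emph{the bound $B(\w)$ holds for all additive utilities and all positive real weights}.
An item may be a good for some agents and a chore for others, and the allocation that we obtain is fractionally Pareto optimal (fPO).
To prove this, we measure bundles by prices instead of counting their items, and we show that the prices and the order of the agents can be chosen together so that inequalities resembling those of the staggered method hold.

In Section~\ref{sec:lower}, we prove two matching lower bounds.
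First, $B(\w)$ is optimal whenever the weights are linearly independent over the rationals, even for identical goods or identical chores.
This covers almost every weight vector, and it implies that $B$ is the best bound that depends continuously on the weights.
Second, if the allocation has to be fPO, then $B(\w)$ is optimal for \emph{every} weight vector.
In particular, with equal weights, requiring fPO raises the worst-case subsidy for goods from $n-1$ to exactly $(n-1)(n+2)/2$.

Table~\ref{table:summary} compares these results with the earlier ones.
Two limitations should be noted.
Our main theorem is an existence result and does not come with a polynomial-time algorithm.
Also, if fPO is not required, then for special weights such as small integers the earlier upper bound can be smaller than $B(\w)$, and we do not determine the optimum for those weights.

\begin{table}[!ht]
\begin{center}
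\begin{tabular}{l|cc|cc}
\hline
 & \multicolumn{2}{c|}{Earlier (goods)} & \multicolumn{2}{c}{This paper}\\
 & Lower & Upper & Lower & Upper\\
\hline
Integer weights & $\frac{W}{w_{\min}}-1$ & $\frac{W-w_{\min}}{\gcd(\w)}$ & see Corollary~\ref{cor:dense} & $B(\w)$\\[1mm]
Rationally independent weights & $\frac{W}{w_{\min}}-1$ & -- & $B(\w)$ & $B(\w)$\\[1mm]
Any weights, with fPO & $\frac{W}{w_{\min}}-1$ & -- & $B(\w)$ & $B(\w)$\\[1mm]
\hline
\end{tabular}
\end{center}
\caption{Worst-case total subsidy for WEF under additive utilities.
The earlier bounds are those of \citet{KleinAzGo25} that hold for every weight vector in the row.
A dash means that we know of no earlier bound independent of the number of items.
Our upper bounds allow mixtures of goods and chores, while our lower bounds need only goods.}
\label{table:summary}
\end{table}

\subsection{Further Related Work}

Weighted fair division is surveyed by \citet{Suksompong25}.
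Without money, envy can be eliminated only approximately.
\citet{ChakrabortyIgSu21} introduced weighted envy-freeness up to one item for goods, and \citet{LinLiTa26} and \citet{Teh26} recently studied it for mixtures of goods and chores.

The use of money to compensate for indivisibilities goes back at least to \citet{Maskin87}.
In the unweighted setting, \citet{NarayanSuVe21} investigated the welfare of allocations that are made envy-free by transfers.
\citet{GargShWu26} gave tight subsidy bounds for weighted proportionality.
That requirement can be met from any allocation by paying enough, so the obstacle described above does not arise for it.
\citet{PanchapakesanVa26} combined subsidies with randomization.

Our proof of the upper bound borrows from several sources.
Comparing the prices of bundles in order to obtain fairness together with efficiency is the approach of \citet{BarmanKrVa18}.
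We use a fixed-point argument over welfare multipliers, followed by transfers of items along a forest; this scheme is due to \citet{Mahara25}, and \citet{IgarashiMe25} used a related fixed-point argument.
Deriving payments from a convex function is a standard device in mechanism design \citep{Rochet87}.
What we add is the staggering, which depends on the multipliers themselves and yields an allocation whose envy can be removed exactly.

\section{Preliminaries}
\label{sec:prelim}

There is a set $N=[n]$ of $n\ge 2$ agents and a finite set $M$ of $m$ indivisible items, where $[k]:=\{1,\dots,k\}$.
Agent $i$ has a weight $w_i>0$, and we write $W:=\sum_{i\in N}w_i$.
She also has an additive utility function $u_i$ with $u_i(g)\in[-1,1]$ for every item $g$.
We speak of \emph{goods} if all utilities are nonnegative and of \emph{chores} if all are nonpositive.
An \emph{allocation} $\M=(M_1,\dots,M_n)$ distributes all items among the agents; bundles may be empty.

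\begin{definition}
An allocation $\M$ with \emph{subsidies} $s_1,\dots,s_n\ge 0$ is \emph{weighted envy-free (WEF)} if for all $i,j\in N$,
\[
\frac{u_i(M_i)+s_i}{w_i}\ge\frac{u_i(M_j)+s_j}{w_j}.
\]
The \emph{total subsidy} is $\sum_{i\in N}s_i$.
An allocation is \emph{WEF-able} if it is WEF with some subsidies.
\end{definition}

A \emph{fractional allocation} may split items among agents, with utilities extended linearly.
An allocation is \emph{fractionally Pareto optimal (fPO)} if no fractional allocation gives every agent at least as much utility and some agent strictly more.
An allocation that maximizes $\sum_i\alpha_iu_i(M_i)$ for some $\alpha_1,\dots,\alpha_n>0$ also maximizes this sum among fractional allocations, and is therefore fPO.

\begin{definition}
For a weight vector $\w$, let $S(\w)$ be the supremum, over all item sets and utility functions, of the smallest total subsidy with which some allocation is WEF.
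Let $\Sf(\w)$ be the corresponding supremum when only fPO allocations are allowed.
\end{definition}

Clearly, $S(\w)\le\Sf(\w)$.
Multiplying all weights by the same factor changes neither these quantities nor $B(\w)$.
We will repeatedly use the following consequence of \eqref{eq:B}: for every linear order $\preceq$ on $N$,
\begin{equation}
\label{eq:order}
\sum_{j\in N}w_j\sum_{k\preceq j}\frac1{w_k}\;=\;n+\sum_{k\prec j}\frac{w_j}{w_k}\;\le\;B(\w)+1,
\end{equation}
with equality if $\preceq$ lists the agents in nondecreasing order of weight.

Finally, a \emph{picking sequence} is a list of $m$ agents.
The agents act in the listed order, and each takes a remaining item that she values most.
Given a prefix of the sequence, $t_j$ denotes the number of times that agent $j$ appears in it.

\section{Picking Sequences}
\label{sec:pickseq}

In this section, we consider \emph{aligned} instances.
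In such an instance, each item $g$ has a \emph{size} $z(g)\in[-1,1]$, and there are numbers $1\ge c_1>c_2>\dots>c_n>0$ such that $u_i(g)=c_iz(g)$.
We extend $z$ additively to bundles.
For an allocation $\M$, let $r_j:=z(M_j)/w_j$.
Whether money can remove envy depends only on how these ratios are ordered.

\begin{lemma}
\label{lem:aligned}
In an aligned instance, an allocation is WEF-able if and only if $r_1\ge r_2\ge\dots\ge r_n$.
In that case, the smallest total subsidy that makes it WEF lies between $c_nD$ and $D$, where $D:=\sum_{j}w_j(r_1-r_j)$.
\end{lemma}

\begin{proof}
Write $q_j=s_j/w_j$.
For $i<j$, the two WEF conditions between $i$ and $j$ state that
\begin{equation}
\label{eq:pair}
c_j(r_i-r_j)\le q_j-q_i\le c_i(r_i-r_j).
\end{equation}
($\Rightarrow$) Since $c_i>c_j$, \eqref{eq:pair} implies $r_i\ge r_j$.
Taking $i=1$ gives $q_j\ge c_n(r_1-r_j)$, so the total subsidy is at least $c_nD$.

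($\Leftarrow$) Let $q_j=\sum_{k=2}^jc_k(r_{k-1}-r_k)$.
Every difference $r_{k-1}-r_k$ is nonnegative, so \eqref{eq:pair} holds and $0\le q_j\le r_1-r_j$.
The total subsidy is at most $D$.
\end{proof}

As in the characterizations of \citet{ChakrabortyScSu21}, the behavior of a picking sequence is determined by the instances with sizes $0$ and $1$.

\begin{theorem}
\label{thm:prefix}
A picking sequence produces a WEF-able allocation in every aligned instance with goods if and only if every prefix satisfies $t_1/w_1\ge t_2/w_2\ge\dots\ge t_n/w_n$.
In that case, the required total subsidy is at most the maximum of $\sum_jw_j(t_1/w_1-t_j/w_j)$ over all prefixes.
\end{theorem}

\begin{proof}
($\Rightarrow$) For the prefix of length $k$, let $k$ items have size $1$ and the others size $0$.
Then $r_j=t_j/w_j$, and Lemma~\ref{lem:aligned} applies.

($\Leftarrow$) Let $z_1\ge\dots\ge z_m$ be the sizes, and let $z_{m+1}=0$.
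The item taken in turn $k$ has size $z_k$.
Writing $t_j(k)$ for the number of picks of agent $j$ in the first $k$ turns, we get
\[
r_j=\sum_{k=1}^m(z_k-z_{k+1})\,\frac{t_j(k)}{w_j}.
\]
The coefficients $z_k-z_{k+1}$ are nonnegative and sum to at most $1$.
Both claims now follow from Lemma~\ref{lem:aligned}.
\end{proof}

Jefferson's method gives the next pick to an agent who minimizes $(t_j+1)/w_j$.
This keeps the ratios $t_j/w_j$ close to one another, but not in any fixed order.
To keep them sorted, we let each agent lag one pick behind each of her predecessors.
The \emph{staggered Jefferson sequence} gives the next pick to an agent $j$ who minimizes
\begin{equation}
\label{eq:staggered}
\frac{t_j}{w_j}+\sum_{k\le j}\frac1{w_k}.
\end{equation}

\begin{proposition}
\label{prop:staggered}
In every aligned instance with goods, the staggered Jefferson sequence produces an allocation that is WEF with a total subsidy of at most $B(\w)$.
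\end{proposition}

\begin{proof}
When agent $j\ge2$ is about to pick, her value of \eqref{eq:staggered} is at most that of agent $j-1$, which means that $(t_j+1)/w_j\le t_{j-1}/w_{j-1}$.
Hence the ratios remain sorted in every prefix.
Similarly, right after a pick of agent~$1$, we have $t_1/w_1\le t_j/w_j+\sum_{k\le j}1/w_k$ for all $j\ge2$.
This inequality also holds initially, and the picks of other agents preserve it.
By \eqref{eq:order}, every prefix therefore satisfies
\[
\sum_jw_j\left(\frac{t_1}{w_1}-\frac{t_j}{w_j}\right)\le\sum_{j\ge2}w_j\sum_{k\le j}\frac1{w_k}\le B(\w).
\]
The claim follows from Theorem~\ref{thm:prefix}.
\end{proof}

\section{General Utilities}
\label{sec:general}

We now turn to our main result.

\begin{theorem}
\label{thm:main}
For any weights and any additive utilities with item values in $[-1,1]$, there is an fPO allocation that is WEF with a total subsidy of at most $B(\w)$.
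Moreover, the subsidy of each agent $j$ is at most $w_j\sum_{k\in N}1/w_k$.
\end{theorem}

A general instance comes with neither item sizes nor an order of the agents, so we have to construct both.
Let $\Delta:=\{\alpha\in\mathbb{R}^n_{\ge0}:\sum_i\alpha_i=1\}$.
For a vector of \emph{multipliers} $\alpha\in\Delta$, define the \emph{price} of item $g$ as
\[
p_\alpha(g):=\max_{i\in N}\alpha_iu_i(g),
\]
and extend $p_\alpha$ additively.
An allocation is \emph{$\alpha$-optimal} if every item goes to an agent who attains this maximum.
For such an allocation and all $i,j\in N$,
\begin{equation}
\label{eq:optimal}
\alpha_iu_i(M_j)\le p_\alpha(M_j)=\alpha_ju_j(M_j).
\end{equation}
Thus, for positive $\alpha$, the instance resembles an aligned one with sizes $p_\alpha$ and scales $1/\alpha_i$: this description is exact for an agent's own bundle, and it can only overestimate her value for the other bundles.

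A linear order $\preceq$ on $N$ is \emph{$\alpha$-compatible} if $i\preceq j$ implies $\alpha_i\le\alpha_j$.
Given an $\alpha$-optimal allocation and an $\alpha$-compatible order, the \emph{level} of agent $j$ is
\[
\lambda_j:=\frac{p_\alpha(M_j)}{w_j}+\sum_{k\preceq j}\frac{\alpha_k}{w_k}.
\]
This is the counterpart of \eqref{eq:staggered}.
The number $\alpha_k$ takes the role of one pick of agent $k$, since every item that she may receive has a price of at most $\alpha_k$ in absolute value.
A divisor method keeps all agents within one pick of a common threshold, and we ask for the same of the levels.

\begin{definition}
\label{def:staggered}
An allocation $\M$ is \emph{staggered} if there are $\alpha\in\Delta$ with all coordinates positive, an $\alpha$-compatible order $\preceq$, and a number $T$ such that $\M$ is $\alpha$-optimal and, for every $j\in N$,
\begin{equation}
\label{eq:window}
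T-\sum_{k\preceq j}\frac{\alpha_k}{w_k}
\;\le\;\frac{p_\alpha(M_j)}{w_j}\;\le\;
T-\sum_{k:\,\alpha_k<\alpha_j}\frac{\alpha_k}{w_k}.
\end{equation}
\end{definition}

If the multipliers are distinct, \eqref{eq:window} says that $T\le\lambda_j\le T+\alpha_j/w_j$.
If some multipliers coincide, the upper bound is weaker, which does no harm.
We first show that any staggered allocation has the desired properties.

\begin{lemma}
\label{lem:payments}
Every staggered allocation is fPO, and it is WEF with subsidies that satisfy both bounds of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $\alpha$, $\preceq$, and $T$ be as in Definition~\ref{def:staggered}.
The allocation is fPO because it is $\alpha$-optimal and $\alpha$ is positive.
Let
\[
c_j:=\frac1{\alpha_j},\qquad \delta_j:=\frac{\alpha_j}{w_j},\qquad r_j:=\frac{p_\alpha(M_j)}{w_j},
\]
so that $c_j\delta_j=1/w_j$ and $c_jr_j=u_j(M_j)/w_j$.
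Consider the convex function
\[
\Phi(c):=Tc+\sum_{k\in N}\delta_k\max\{c_k-c,0\}.
\]
Its left and right derivatives at $c_j$ are $T-\sum_{k:\,\alpha_k\le\alpha_j}\delta_k$ and $T-\sum_{k:\,\alpha_k<\alpha_j}\delta_k$, respectively.
Since $k\preceq j$ implies $\alpha_k\le\alpha_j$, it follows from \eqref{eq:window} that $r_j$ lies between these derivatives.
In other words, $r_j$ is a subgradient of $\Phi$ at $c_j$.

Let $q_j:=\Phi(c_j)-c_jr_j$.
For all $i,j\in N$, we have
\begin{equation}
\label{eq:wef}
\frac{u_i(M_j)}{w_j}+q_j\le c_ir_j+q_j=\Phi(c_j)+r_j(c_i-c_j)\le\Phi(c_i)=\frac{u_i(M_i)}{w_i}+q_i.
\end{equation}
Here, the first inequality follows from \eqref{eq:optimal}, and the second is the subgradient inequality.

Next, we bound $q_j$.
Let $A$ be any set of agents that contains all $k$ with $\alpha_k<\alpha_j$ and no $k$ with $\alpha_k>\alpha_j$.
Then $\Phi(c_j)=Tc_j+\sum_{k\in A}\delta_k(c_k-c_j)$, and so
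\[
q_j=c_j\left(T-r_j-\sum_{k\in A}\delta_k\right)+\sum_{k\in A}\frac1{w_k}.
\]
By \eqref{eq:window}, the expression in parentheses is nonnegative for $A=\{k:\alpha_k<\alpha_j\}$ and nonpositive for $A=\{k:k\preceq j\}$.
Hence
\[
0\le q_j\le\sum_{k\preceq j}\frac1{w_k}.
\]

Finally, let $\ell$ be an agent with the smallest $q_\ell$, and set $s_j:=w_j(q_j-q_\ell)\ge 0$.
By \eqref{eq:wef}, the allocation is WEF with these subsidies, and $s_j\le w_j\sum_{k\preceq j}1/w_k$ for every $j$.
Since $s_\ell=0$ while $w_\ell\sum_{k\preceq\ell}1/w_k\ge1$, inequality \eqref{eq:order} shows that the total subsidy is at most $B(\w)$.
\end{proof}

It remains to show that a staggered allocation exists.
The difficulty is that the multipliers determine both who may receive each item and the order in which the agents are staggered.
We call agent $j$ \emph{critical} at $\alpha\in\Delta$ if there are an $\alpha$-optimal allocation and an $\alpha$-compatible order under which $\lambda_j=\min_k\lambda_k$.
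Such a pair is a \emph{witness} for $j$.
Informally, $j$ is critical if she could be the next agent to pick.

\begin{lemma}
\label{lem:critical}
There is some $\alpha\in\Delta$ at which every agent is critical.
Any such $\alpha$ has only positive coordinates.
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ has a zero coordinate, so that all prices are nonnegative.
Take any $\alpha$-optimal allocation and any $\alpha$-compatible order.
If $\alpha_j>0$, then $\lambda_j\ge\alpha_j/w_j>0$.
If $\alpha_j=0$, then $p_\alpha(M_j)=0$ by \eqref{eq:optimal} and $\alpha_k=0$ for all $k\preceq j$, so $\lambda_j=0$.
The critical agents at $\alpha$ are therefore exactly those with multiplier $0$.
Since some multiplier is positive, this proves the second claim.

Let $K_j\subseteq\Delta$ be the set of points at which $j$ is critical.
These sets cover $\Delta$, and we have just seen that $K_j$ contains every point with $\alpha_j=0$.
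A fixed allocation and a fixed order form a witness for $j$ precisely when $\alpha$ satisfies certain weak linear inequalities, because $p_\alpha(M_k)=\alpha_ku_k(M_k)$ for an $\alpha$-optimal allocation.
There are finitely many allocations and orders, so $K_j$ is closed.

We finish with a standard argument in the style of the Knaster--Kuratowski--Mazurkiewicz lemma.
Assume that the sets $K_j$ have no common point, and let $d_j(\alpha)$ be the distance from $\alpha$ to $K_j$.
Then
\[
f_{j+1}(\alpha):=\frac{d_j(\alpha)}{\sum_kd_k(\alpha)},
\]
with indices taken modulo $n$, defines a continuous map $f:\Delta\to\Delta$.
By Brouwer's theorem, it has a fixed point $\alpha$.
If $\alpha\in K_j$, then $\alpha_{j+1}=0$, and hence $\alpha\in K_{j+1}$.
Since $\alpha$ belongs to at least one of the sets, all of its coordinates are zero, a contradiction.
\end{proof}

Different agents may have different witnesses, and our next step is to combine them into one allocation.
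We call the utilities \emph{generic} if for all $h\ge2$, all distinct agents $i_1,\dots,i_h$, and all distinct items $g_1,\dots,g_h$,
\[
\prod_{a=1}^hu_{i_a}(g_a)\ne\prod_{a=1}^hu_{i_{a+1}}(g_a),\qquad\text{where } i_{h+1}:=i_1.
\]

\begin{lemma}
\label{lem:forest}
Suppose that the utilities are generic and that every agent is critical at $\alpha$.
Then there is a staggered allocation with multipliers $\alpha$, and its threshold $T$ is the level of some agent under one of her witnesses.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:critical}, $\alpha$ is positive.
We write $p$ for $p_\alpha$.
For each agent $j$, fix a witness $(\M^j,\preceq^j)$, and let $T_j$ be her level under this witness.
Let $T:=\max_jT_j$, and let $(\M,\preceq)$ be the witness of an agent who attains this maximum.
Define
\[
L_j:=w_j\left(T-\sum_{k\preceq j}\frac{\alpha_k}{w_k}\right)
\qquad\text{and}\qquad
H_j:=w_j\left(T-\sum_{k:\,\alpha_k<\alpha_j}\frac{\alpha_k}{w_k}\right).
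\]
Our goal is an $\alpha$-optimal allocation with $L_j\le p(M_j)\le H_j$ for all $j$.

All levels under $(\M,\preceq)$ are at least $T$, so $\M$ already satisfies the lower bounds.
In every $\alpha$-compatible order, the agents up to and including $j$ comprise $j$ herself and all agents with a smaller multiplier.
Applying this to $\preceq$, and to $\preceq^j$ together with $T_j\le T$, we obtain
\begin{equation}
\label{eq:room}
L_j\le H_j-\alpha_j
\qquad\text{and}\qquad
p(M^j_j)\le H_j-\alpha_j.
\end{equation}

Consider the bipartite graph that joins agent $i$ and item $g$ whenever $\alpha_iu_i(g)=p(g)$.
An allocation is $\alpha$-optimal exactly when every item goes to one of its neighbors, and every item $g$ adjacent to $j$ satisfies $|p(g)|\le\alpha_j$.
The graph has no cycle.
Indeed, a cycle $i_1,g_1,\dots,i_h,g_h$ would give $\alpha_{i_a}u_{i_a}(g_a)=\alpha_{i_{a+1}}u_{i_{a+1}}(g_a)$ for all $a$, and multiplying these equations would contradict genericity.
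Root each component at an agent.
The items adjacent to an agent are then her child items and at most one parent item.

We modify $\M$ by processing the agents in nondecreasing order of depth.
When processing agent $j$, we repeat the following operations as long as $p(M_j)>H_j$ and one of them is available:
\begin{enumerate}[label=(\roman*)]
\item if $j$ holds a child item with positive price that is not a leaf, give it to one of the children of that item;
\item if some child item of $j$ with negative price is held by another agent, give it to $j$.
\end{enumerate}
No item is moved twice, so the process terminates, and the allocation stays $\alpha$-optimal.
Each operation lowers $p(M_j)$ by at most $\alpha_j$, so by \eqref{eq:room} it leaves $p(M_j)$ above $L_j$.
The only other agent affected is a grandchild of $j$, who has not yet been processed and whose bundle increases in price.
Hence all lower bounds are preserved, and the bundle of an agent no longer changes once she has been processed.

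It remains to check that $p(M_j)\le H_j$ when neither operation is available.
In that situation, $j$ holds all of her child items with negative price.
The only child items with positive price that she holds are leaves, which she also holds in $\M^j$.
So her child items contribute no more to $p(M_j)$ than to $p(M^j_j)$.
Her parent item, if there is one, accounts for a difference of at most $\alpha_j$.
By \eqref{eq:room}, we get $p(M_j)\le p(M^j_j)+\alpha_j\le H_j$, as required.
\end{proof}

A limit argument removes the assumption of genericity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:payments}, it suffices to find a staggered allocation.
The non-generic utility profiles lie in the zero sets of finitely many nonzero polynomials.
Hence there are generic profiles $u^1,u^2,\dots$ with item values in $[-1,1]$ that converge to the given profile $u$.
For each $u^\nu$, Lemmas~\ref{lem:critical} and~\ref{lem:forest} provide a point $\alpha^\nu$ at which all agents are critical, together with a staggered allocation with multipliers $\alpha^\nu$ and threshold $T^\nu$.
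Each $T^\nu$ is a level, so $|T^\nu|\le(m+1)\sum_k1/w_k$.

By passing to a subsequence, we may assume that the staggered allocation $\M$, its order $\preceq$, and the witnesses of all agents do not depend on $\nu$, and that $\alpha^\nu\to\alpha$ and $T^\nu\to T$.
Being a witness is defined by weak inequalities that are continuous in the multipliers and utilities.
Every agent is therefore critical at $\alpha$ for the profile $u$, and $\alpha$ is positive by Lemma~\ref{lem:critical}.

For the same reason, $\M$ is $\alpha$-optimal, $\preceq$ is $\alpha$-compatible, and the left inequality of \eqref{eq:window} holds.
For the right inequality, note that $\alpha_k<\alpha_j$ implies $\alpha^\nu_k<\alpha^\nu_j$ for all large $\nu$.
For such $\nu$,
\[
\frac{\alpha^\nu_ju^\nu_j(M_j)}{w_j}
\le T^\nu-\sum_{k:\,\alpha^\nu_k<\alpha^\nu_j}\frac{\alpha^\nu_k}{w_k}
\le T^\nu-\sum_{k:\,\alpha_k<\alpha_j}\frac{\alpha^\nu_k}{w_k}.
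\]
Letting $\nu\to\infty$ shows that $\M$ is staggered for $u$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

In this section, we show that $B(\w)$ cannot be improved.
Throughout, we index the agents so that $w_1\le\dots\le w_n$.
By Lemma~\ref{lem:aligned}, the ratios $r_j$ in an aligned instance must be sorted.
We will restrict each $r_j$ to a grid with spacing $1/w_j$, and position the grids so that sorting costs almost a full step from each agent to the next.
Both of our constructions rely on the following calculation.

\begin{lemma}
\label{lem:staircase}
Let $\eta>0$, and let $x_1,\dots,x_n$ and $r_1,\dots,r_n$ be real numbers such that
\begin{enumerate}[label=(\roman*)]
\item $x_{j-1}-x_j\ge 1/w_j-\eta$ for all $j\ge2$;
\item the numbers $w_j(r_j-x_j)$ are integers with sum $1$;
\item $(r_j-r_{j-1})+(x_{j-1}-x_j)<1/w_j$ for all $j\ge2$.
\end{enumerate}
Then $\sum_jw_j(r_1-r_j)\ge B(\w)-\eta nW$.
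\end{lemma}

\begin{proof}
If $r_{j-1}\le x_{j-1}$, then (iii) gives $r_j-x_j<1/w_j$, and so $r_j\le x_j$ by integrality.
Thus $r_1\le x_1$ would imply $r_j\le x_j$ for all $j$, which contradicts (ii).
It follows that $r_1\ge x_1+1/w_1$.
Together with (i), this yields $r_1-x_j\ge\sum_{k\le j}1/w_k-n\eta$ for every $j$.
Using (ii) and the equality case of \eqref{eq:order}, we conclude that
\[
\sum_jw_j(r_1-r_j)=\sum_jw_j(r_1-x_j)-1\ge B(\w)-\eta nW.\qedhere
\]
\end{proof}

For identical items, the grids are the sets $\mathbb{Z}/w_j$.
If the weights satisfy no rational relation, then these grids take every relative position, up to any desired accuracy.

\begin{theorem}
\label{thm:lower-generic}
If $w_1,\dots,w_n$ are linearly independent over $\mathbb{Q}$, then $S(\w)=B(\w)$.
This remains true if we restrict attention to identical goods, or to identical chores.
\end{theorem}

\begin{proof}
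The upper bound is Theorem~\ref{thm:main}.
For the lower bound, we use Kronecker's theorem \citep[Theorem~444]{HardyWr08}: for rationally independent $w_1,\dots,w_n$ and any reals $y_1,\dots,y_n$, there are arbitrarily large $t$ for which all of the numbers $w_j(t+y_j)$ are as close to integers as desired.
Replacing each $y_j$ by $-y_j$ shows that $t$ can also be taken to be negative and arbitrarily large in absolute value.

Fix $\eta\in(0,1)$, and let $y_j=-\sum_{k=2}^j(1/w_k-\eta/2)$.
We obtain $t$ and $x_1,\dots,x_n$ such that $w_jx_j\in\mathbb{Z}$ and $|x_j-t-y_j|<\eta/4$ for all $j$.
Consequently,
\[
\frac1{w_j}-\eta<x_{j-1}-x_j<\frac1{w_j}\qquad\text{for all }j\ge2.
\]
The integer $Z:=1+\sum_jw_jx_j$ can be made positive or negative through the choice of $t$.
Consider an aligned instance with $c_n>1-\eta$ and $|Z|$ items, all of size $1$ if $Z>0$ and all of size $-1$ if $Z<0$.

Take any allocation that is WEF with some subsidies.
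The numbers $w_jr_j$ are integers with sum $Z$, and $r_1\ge\dots\ge r_n$ by Lemma~\ref{lem:aligned}.
All conditions of Lemma~\ref{lem:staircase} are therefore met.
Applying Lemma~\ref{lem:aligned} again, we find that the total subsidy is at least $(1-\eta)(B(\w)-\eta nW)$.
This tends to $B(\w)$ as $\eta\to0$.
\end{proof}

Rationally dependent weight vectors form a set of measure zero, but this set includes all integer weights.
The following corollary shows that $B$ is also the best continuous bound for those.

\begin{corollary}
\label{cor:dense}
For every $\varepsilon>0$, the weight vectors with $S(\w)>B(\w)-\varepsilon$ contain an open and dense set.
In particular, if $F$ is a continuous function with $S(\w)\le F(\w)$ for all rational weight vectors, then $F\ge B$ everywhere.
\end{corollary}

\begin{proof}
Let $\w$ be rationally independent.
By Theorem~\ref{thm:lower-generic}, there are utilities for which the weights $\w$ require a total subsidy greater than $\beta:=B(\w)-\varepsilon/2$.
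For the same utilities, all weight vectors close enough to $\w$ also require more than $\beta$.
Otherwise, there would be a sequence of weight vectors converging to $\w$, each admitting a WEF outcome with total subsidy at most $\beta$.
Along a subsequence, the allocation would be constant and the subsidies would converge, and the limit would be a WEF outcome for $\w$ with total subsidy at most $\beta$.

The first claim follows because $B$ is continuous and the rationally independent vectors are dense.
For the second, note that the rational vectors in an open and dense set are themselves dense.
Hence $F\ge B-\varepsilon$ everywhere, for every $\varepsilon>0$.
\end{proof}

We can also determine the exact worst case in terms of the ratio between the largest and the smallest weight.
For goods, it jumps from linear to quadratic in $n$ as soon as the weights are allowed to differ at all.

\begin{corollary}
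\label{cor:ratio}
For every $\rho>1$, the supremum of $S(\w)$ over all weight vectors with $w_n/w_1\le\rho$ equals
\[
\frac{(n-1)(n+2)}2+(\rho-1)\left\lfloor\frac{n^2}4\right\rfloor.
\]
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:lower-generic} and the continuity of $B$, the supremum equals the maximum of $B$ on $[1,\rho]^n$.
Each summand in \eqref{eq:B} equals $\exp|\ln w_i-\ln w_j|$, which is convex in the logarithms of the weights.
The maximum is thus attained when some number $a$ of agents have weight $1$ and the rest have weight $\rho$.
For such weights, $B(\w)=n-1+\binom n2+(\rho-1)a(n-a)$, which is largest for $a=\lfloor n/2\rfloor$.
\end{proof}

Finally, we consider fPO allocations.
Here no assumption on the weights is needed, because efficiency lets us attach an item to a particular agent and thereby shift her grid.

\begin{theorem}
\label{thm:lower-fpo}
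For every weight vector, $\Sf(\w)=B(\w)$.
This remains true if we restrict attention to goods.
\end{theorem}

\begin{proof}
The upper bound is again Theorem~\ref{thm:main}.
For the lower bound, scale the weights so that $w_1=1$.
Fix $\eta\in(0,1/2)$, and let
\[
c_j=1-\frac{(j-1)\eta}n,\qquad
\varepsilon=\frac{\eta^2}{4n},\qquad
x_j=t-\sum_{k=2}^j\left(\frac1{w_k}-\eta\right),
\]
where $t$ is large.
Let $\sigma_j\in(0,1]$ be such that $w_jx_j-\sigma_j$ is an integer.

The instance has $m_0:=1+\sum_j(w_jx_j-\sigma_j)$ \emph{common} goods of size $1$ and, for each agent $j$, a \emph{personal} good $g_j$ of size $\sigma_j$.
As before, $z$ denotes size.
The utilities are as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & Common good & Good $g_i$ & Good $g_j$ for $j\ne i$\\
\hline
Agent $i$ & $c_i$ & $c_i\sigma_i$ & $(1-\varepsilon)c_i\sigma_j$
\end{tabular}
\end{center}
We choose $t$ so large that $m_0>2W(B(\w)+n)$.

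Consider an fPO allocation that is WEF with subsidies $s_j=w_jq_j$.
Suppose first that some agent $j$ receives no common good, so that $u_j(M_j)\le n$.
Multiplying her WEF condition towards each agent $k$ by $w_k$ and summing over $k$, we get $u_j(M_j)+s_j\ge(w_j/W)u_j(M)\ge m_0/(2W)$.
Hence $s_j>B(\w)$ in this case.

Assume from now on that every agent receives a common good.
We claim that each agent $j$ receives $g_j$.
If another agent $k$ held $g_j$, she could trade it for a fraction $\sigma_j$ of one of the common goods of $j$.
This would leave $j$ indifferent and make $k$ strictly better off, contradicting fPO.

Let $r_j=z(M_j)/w_j$.
Each number $w_jr_j-\sigma_j$ counts the common goods of agent $j$, so condition (ii) of Lemma~\ref{lem:staircase} holds by the choice of $\sigma_j$ and $m_0$.
Condition (i) holds with equality.
Since $u_i(M_i)=c_iz(M_i)$, $u_i(M_j)\ge c_iz(M_j)-\varepsilon$, and $w_j\ge1$, WEF implies
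\begin{equation}
\label{eq:almost}
c_ir_i+q_i\ge c_ir_j-\varepsilon+q_j\qquad\text{for all }i,j\in N.
\end{equation}
Adding the two instances of \eqref{eq:almost} for agents $j-1$ and $j$ yields $(c_{j-1}-c_j)(r_j-r_{j-1})\le2\varepsilon$.
Therefore $r_j-r_{j-1}\le2\varepsilon n/\eta<\eta$, which gives condition (iii).

By \eqref{eq:almost} and $q_1\ge0$, we have $q_j\ge c_j(r_1-r_j)-\varepsilon$.
It follows that $q_j\ge c_n(r_1-r_j)-\varepsilon$: if $r_1\ge r_j$, this holds because $c_j\ge c_n$, and otherwise the right-hand side is negative.
Lemma~\ref{lem:staircase} now shows that the total subsidy is at least
\[
c_n\bigl(B(\w)-\eta nW\bigr)-\varepsilon W,
\]
which tends to $B(\w)$ as $\eta\to0$.
\end{proof}

The case of equal weights is of independent interest, since \citet{BrustleDiNa20} showed that $n-1$ dollars suffice for goods when no efficiency is required.

\begin{corollary}
With equal weights, there is always an fPO allocation that is envy-free with a total subsidy of at most $(n-1)(n+2)/2$.
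No smaller amount suffices, even for goods.
\end{corollary}

\section{Conclusion and Future Work}

We have determined the worst-case subsidy needed for weighted envy-freeness under additive utilities for almost every weight vector, and for every weight vector when fractional Pareto optimality is required.
For almost all weights, identical items are already the hardest case.
The bound that a staggered divisor method achieves for them extends without loss to arbitrary mixtures of goods and chores.

Several questions remain.
Our proof uses a fixed-point theorem, and it would be useful to know whether a subsidy of $B(\w)$, or a constant multiple of it, can be achieved in polynomial time.
For rationally dependent weights, $S(\w)$ can be smaller than $B(\w)$, and its exact value appears to depend on the arithmetic relations among the weights.
Finally, the proof of Theorem~\ref{thm:lower-fpo} relies on trading a fraction of an item.
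It does not rule out that, with equal weights, a subsidy of $n-1$ is compatible with ordinary Pareto optimality.

\end{document}
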